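\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Recoloring triangulations of the sphere via heights in a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ito, Iwamasa, Kobayashi, Maezawa, Nozaki, Okamoto, and Ozeki showed that a $4$-coloring of a $3$-colorable triangulation of the $2$-sphere can be turned into a $3$-coloring, one vertex at a time, exactly when every vertex lies on equally many positive and negative faces.
We give a short and elementary proof.
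Record on each face the color that it misses.
The condition on signs says that this record lifts to the infinite cubic tree, and a face lifted farthest from the root always has a vertex whose recoloring moves it toward the root.
The same lemmas prove the high-dimensional version of the theorem in its full generality.
They also show that $n^2$ recolorings suffice for an $n$-vertex triangulation of any dimension, whereas the exponent in the earlier bound grows with the dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

A theorem of Fisk~\cite{Fis73} from 1973 states that Kempe-changes connect all the $4$-colorings of a $3$-colorable triangulation of the $2$-sphere.
This is no longer true if only one vertex may change its color in each step.

To be precise, a \emph{$k$-coloring} of a graph $G$ is a map $\alpha\colon V(G)\to\{0,\dots,k-1\}$ giving different colors to adjacent vertices.
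We also call it a \emph{$(k-1)$-coloring} if some color is unused.
A \emph{single-change} passes from one $k$-coloring to another by recoloring one vertex.
The $k$-colorings and the single-changes are the vertices and the edges of the \emph{reconfiguration graph} $\R_k(G)$, and colorings in the same component are \emph{single-equivalent}.
The question is then:
\emph{Which $4$-colorings of a $3$-colorable triangulation of the $2$-sphere are single-equivalent to a $3$-coloring?}

Ito, Iwamasa, Kobayashi, Maezawa, Nozaki, Okamoto, and Ozeki~\cite{Ito} answered it in terms of the signs that a $4$-coloring puts on the faces, which go back to Heawood~\cite{Heawood}: the signs must sum to zero around every vertex.
Their proof considers the edges lying between faces of equal sign.
It pairs these edges at each vertex without crossings, and shows that the resulting closed trails are $2$-colored and bound a laminar family of regions.
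It then recolors a vertex inside an innermost trail, repairs the pairing in four cases, and checks that the new pairing is again admissible and encloses less volume.
We know of no other proof.

In this paper, we replace the pairings and trails by one map from the faces to a tree, called a \emph{height function}.
This gives the following.
\begin{enumerate}
\item We prove the characterization for the $2$-sphere (Theorem~\ref{thm:main}) from three short lemmas.
Beyond the definitions, the only topological input is that a cycle separates the sphere.
\item From the same lemmas, we prove its extension to connected closed $d$-manifolds $M$ with $H_{d-1}(M;\Z/2\Z)=0$ (Theorem~\ref{thm:high}).
\item For a triangulation of the $(k-2)$-sphere with $n$ vertices, we show that the component in question has diameter at most $n^2$ (Theorem~\ref{thm:diameter}).
The bound in~\cite{Ito} is $O(n^{2\lfloor (k-1)/2\rfloor})$.
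The exponent $2$ is optimal for every $k\geq 4$ (Example~\ref{ex:tight}).
\end{enumerate}
The first two statements are due to Ito et al., and only their proofs are new.
The paper~\cite{Ito} also contains a criterion for the connectedness of $\R_4(G)$ and a PSPACE-completeness theorem, which we do not revisit.

Lifting to a tree is an established method in reconfiguration.
Cereceda, van den Heuvel, and Johnson~\cite{CHJ09,CHJ11} analyzed $3$-colorings through winding numbers and integer heights.
For homomorphisms to graphs without $4$-cycles, Wrochna~\cite{Wrochna} characterized recoloring sequences by homotopy, and Chandgotia~\cite{Chandgotia} obtained such sequences from height functions defined by the universal cover.
Lee, Noel, and Siggers~\cite{LNS} treated triangle-free reflexive targets.
We borrow the method from these works, although none of their theorems is used.
They do not cover $4$-colorings, because $K_4$ has both triangles and $4$-cycles.
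Our observation is that the map to lift is the \emph{missing color}, defined on the dual graph, rather than the coloring itself.
Viewing a coloring as a map to the boundary of a simplex follows Fisk~\cite{Fis73,Fis77}, and our sum of depths plays the role of the volume in~\cite{Ito}.
A different, lattice-valued height for $4$-colorings of the triangular lattice was studied by Moore and Newman~\cite{MN}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{subsec:two} proves the characterization for the $2$-sphere and the bound on the diameter, and Section~\ref{subsec:high} treats higher dimensions.
Section~\ref{sec:conclusion} ends with an open question.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a simplicial triangulation of a connected closed $d$-manifold $M$, where $d\geq 2$, and $k:=d+2$.
The main case is $M=S^2$ and $k=4$.
Let $G$ be the $1$-skeleton of $K$, let $V$ be its vertex set, and put $n:=\#V$.
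We call the $d$-simplices \emph{faces} and write $F$ for the set of faces.
The set of faces containing a simplex $\sigma$ is $F_\sigma$.
Two faces are \emph{adjacent} if they share a $(d-1)$-simplex, and this relation defines the \emph{dual graph} $G^*$ on $F$.

We use the following standard facts.
They are evident for surfaces, and hold in general because links of simplices have the homology of spheres (see~\cite[Section~63]{Munkres}).
\begin{description}
\item[{\rm (T1)}] Every simplex lies in a face, every $(d-1)$-simplex lies in exactly two, and the link of every $(d-2)$-simplex is a cycle.
\item[{\rm (T2)}] The graph $G^*$ is connected, and so is its subgraph induced by $F_v$ for each $v\in V$.
\end{description}

When $M$ is oriented, a $k$-coloring $\alpha$ gives signs to the faces as follows.
Orient the boundary of the simplex with vertices $0,\dots,k-1$.
Then $\alpha$ maps each face $f$ onto a $d$-simplex of this boundary.
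The \emph{signature} $\varepsilon_\alpha(f)$ is $+1$ if this map preserves the orientation, and $-1$ otherwise.
In both complexes, adjacent $d$-simplices induce opposite orientations on their intersection.
This gives the only property of signatures that we need.
\begin{description}
\item[{\rm (S)}] Adjacent faces $\tau\cup\{u\}$ and $\tau\cup\{u'\}$ have equal signatures if and only if $\alpha(u)\neq\alpha(u')$.
\end{description}

The next fact is folklore.

\begin{lemma}\label{lem:folklore}
Any two $(k-1)$-colorings $\alpha,\beta$ of $G$ are joined by at most $2n$ single-changes.
\end{lemma}

\begin{proof}
A $(k-1)$-coloring is determined by its values on one face, by (T2), so $\alpha$ and $\beta$ have the same $k-1$ color classes.
A class can be moved to the currently unused color $c$, one vertex at a time.
Until $\beta$ is reached, move the class that has color $c$ under $\beta$ if there is one, and otherwise move any wrongly colored class.
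Each class moves at most twice: possibly once to the color unused by $\beta$, and once to its final color.
\end{proof}

Thus, if $G$ is $(k-1)$-colorable, its $(k-1)$-colorings lie in one component of $\R_k(G)$, called the \emph{$(k-1)$-coloring component}.

\section{A characterization of the $(k-1)$-coloring component}\label{sec:char}

Under a $k$-coloring $\alpha$, each face $f$ carries $k-1$ distinct colors.
Let $m_\alpha(f)$ be the one color that it \emph{misses}.

Let $T$ be the infinite $(k-1)$-regular tree, whose vertices we call \emph{nodes}.
Give each node $x$ a color $\ell(x)$, its \emph{label}, so that the neighbors of $x$ carry the other $k-1$ colors once each.
Call two nodes \emph{close} if they are equal or adjacent.
Thus, \emph{for each node $x$ and each color $c$, exactly one node close to $x$ has label $c$.}

A \emph{height function} of $\alpha$ is a map $h$ from $F$ to the nodes of $T$ such that
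\begin{description}
\item[{\rm (H1)}] $\ell(h(f))=m_\alpha(f)$ for every face $f$, and
\item[{\rm (H2)}] $h(f)$ and $h(g)$ are close whenever $f$ and $g$ are adjacent.
\end{description}

\subsection{Two-dimensional case}\label{subsec:two}

\begin{theorem}[{\cite[Theorem~3.2]{Ito}}]\label{thm:main}
Let $G$ be a $3$-colorable triangulation of the $2$-sphere.
A $4$-coloring $\alpha$ of $G$ lies in the $3$-coloring component of $\R_4(G)$ if and only if it satisfies the balanced condition
\begin{equation}\label{eq:B}
\sum_{f\in F_v}\varepsilon_\alpha(f)=0\qquad\text{for every } v\in V. \tag{B}
\end{equation}
\end{theorem}

We show that each side is equivalent to the existence of a height function.
The three lemmas below are no harder in dimension $d$, so we state them for every $K$ as in Section~\ref{sec:prelim}.

\begin{lemma}\label{lem:change}
Let $h$ be a height function of $\alpha$, and let $\alpha'$ arise by a single-change of a vertex $v$ from color $b$ to color $a$.
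Then $h$ takes a single value $x$ on $F_v$.
Replacing this value on $F_v$ by the neighbor $y$ of $x$ with label $b$ gives a height function of $\alpha'$.
\end{lemma}

\begin{proof}
The faces in $F_v$ miss $a$ under $\alpha$, and $b$ under $\alpha'$.
Close nodes with the same label are equal, so $h$ is constant on $F_v$ by (T2).
It remains to check (H2) for adjacent faces $f\in F_v$ and $g\notin F_v$.
The face $g$ contains $f\setminus\{v\}$, so it misses $a$ or $b$.
As $h(g)$ is close to $x$, it is $x$ or $y$, and both are close to $y$.
\end{proof}

\begin{lemma}\label{lem:descent}
A $k$-coloring is single-equivalent to a $(k-1)$-coloring if and only if it has a height function.
\end{lemma}

\begin{proof}
A $(k-1)$-coloring has a constant height function, so Lemma~\ref{lem:change} gives the only-if part.

Conversely, let $h$ be a height function of $\alpha$.
Root $T$ at any node $r$, and call $\dist(r,h(f))$ the \emph{depth} of the face $f$.
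We use induction on the sum of the depths.
If it is zero, every face misses $\ell(r)$, so $\alpha$ is a $(k-1)$-coloring.
Otherwise, take a deepest face $f$.
Let $x:=h(f)$, and let $y$ be the parent of $x$.
Since $f$ misses only $\ell(x)$, it has a vertex $v$ of color $\ell(y)$.

No face in $F_v$ has height $y$, because none misses the color of $v$.
No face has a child of $x$ as its height, because $f$ is deepest.
So no neighbor of $x$ occurs as a height on $F_v$, and $h$ equals $x$ on all of $F_v$ by (T2) and (H2).
Hence every face at $v$ misses $\ell(x)$, and we may recolor $v$ with $\ell(x)$.
By Lemma~\ref{lem:change}, the heights on $F_v$ move from $x$ to $y$, which lowers the sum of the depths.
\end{proof}

Signatures enter only through the next lemma, in which $M$ is oriented.
For $d=2$, the simplex $\sigma$ is a vertex.

\begin{lemma}\label{lem:local}
Let $f_1,\dots,f_p$ be the faces around a $(d-2)$-simplex $\sigma$ in cyclic order, and put $f_{p+1}:=f_1$.
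Let $x_1,\dots,x_{p+1}$ be nodes with $\ell(x_i)=m_\alpha(f_i)$, any two consecutive ones being close.
Then $x_{p+1}=x_1$ if and only if $\sum_{i=1}^p\varepsilon_\alpha(f_i)=0$.
\end{lemma}

\begin{proof}
Write $f_i=\sigma\cup\{u_{i-1},u_i\}$, $c_i:=\alpha(u_i)$, and $\varepsilon_i:=\varepsilon_\alpha(f_i)$, with indices modulo $p$.
Identify the three colors absent from $\sigma$ with $\Z/3\Z$, so that each step $c_i-c_{i-1}$ is $\pm1$.
The steps into and out of $c_i$ are equal exactly when $c_{i-1}\neq c_{i+1}$, which by (S) means $\varepsilon_i=\varepsilon_{i+1}$.
After negating the identification if necessary, we therefore have $c_i-c_{i-1}\equiv\varepsilon_i$ for all $i$.
Hence
\[
m_\alpha(f_i)\equiv c_i+\varepsilon_i
\qquad\text{and}\qquad
m_\alpha(f_{i+1})\equiv c_i-\varepsilon_{i+1} \pmod 3.
\]

The nodes of $T$ labeled by these three colors induce a $2$-regular forest, so all the $x_i$ lie on one of its two-way infinite paths.
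Any three consecutive nodes of this path have distinct labels.
We may thus identify the path with $\Z$ so that the node $t$ has label $t \bmod 3$.
Then
\[
x_{i+1}-x_i\equiv-(\varepsilon_i+\varepsilon_{i+1})\equiv\frac{\varepsilon_i+\varepsilon_{i+1}}{2}\pmod 3.
\]
The first and last expressions lie in $\{-1,0,1\}$, so they are equal.
Summing over $i$ gives $x_{p+1}-x_1=\sum_{i=1}^p\varepsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:descent}, it suffices to show that $\alpha$ has a height function if and only if \eqref{eq:B} holds.
If $h$ is a height function, Lemma~\ref{lem:local} with $x_i=h(f_i)$ gives \eqref{eq:B}.

Conversely, assume \eqref{eq:B}, and take a spanning tree $S$ of $G^*$.
Give one face a height with the correct label, and extend $h$ along $S$ in the unique way that satisfies (H1) everywhere and (H2) on the edges of $S$.
Call an edge of $G$ \emph{bad} if the heights of its two faces are not close.
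Every cycle of $G$ separates the sphere, so it contains an edge crossed by $S$, and that edge is not bad.
Hence the bad edges form a forest.

If there is a bad edge, some vertex $v$ is therefore incident to exactly one.
Number the faces around $v$ so that this edge lies between $f_p$ and $f_1$.
Put $x_i:=h(f_i)$ for $i\leq p$, and let $x_{p+1}$ be the node close to $x_p$ with label $m_\alpha(f_1)$.
Lemma~\ref{lem:local} gives $x_{p+1}=x_1$, so the edge is not bad after all.
Thus there are no bad edges, and $h$ is a height function.
\end{proof}

Counting the steps in Lemma~\ref{lem:descent} bounds the diameter, again for every $K$.

\begin{theorem}\label{thm:diameter}
If $G$ is $(k-1)$-colorable, any two colorings in the $(k-1)$-coloring component are joined by at most $n^2$ single-changes.
For fixed $k$, given $K$, membership in this component can be tested in $O(\#F)$ time, and such a sequence can be found in $O(n\cdot\#F)$ time.
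\end{theorem}

\begin{proof}
Run the procedure of Lemma~\ref{lem:descent} with root $r=h(f_0)$ for some face $f_0$.
For the initial height function $h$, let $D$ be the largest depth, and let $\rho(v)$ be the least depth of a face in $F_v$.
Depths never increase, and recoloring $v$ lowers all depths on $F_v$.
So $v$ is recolored at most $\rho(v)$ times.

The $d+1$ vertices of $f_0$ have $\rho=0$.
For $1\leq j\leq D$, some face $f$ has depth $j$, by (T2) and (H2).
Let $y$ be the parent of $h(f)$, and let $v$ be the vertex of $f$ with color $\ell(y)$.
The set $h(F_v)$ is connected in $T$, contains $h(f)$, and avoids $y$, so $\rho(v)=j$.
Thus $\rho$ takes all the values $1,\dots,D$.
It follows that $D\leq n-d-1$ and
\[
\sum_{v\in V}\rho(v)\leq 1+2+\dots+(n-d-1)=\binom{n-d}{2}.
\]
Apply this to both colorings and use Lemma~\ref{lem:folklore}.
The total length is at most $2\binom{n-d}{2}+2n\leq n^2$.

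To test membership, extend $h$ along a spanning tree of $G^*$, creating nodes of $T$ only when they are reached, and check (H2).
The initial node is immaterial, since $T$ looks the same from any two nodes with equal labels.
To find the sequence, keep the faces in lists by depth.
A step at $v$ then takes $O(\#F_v)$ time and lowers the sum of the depths by $\#F_v$.
This sum is initially at most $n\cdot\#F$.
\end{proof}

On the $2$-sphere $\#F=2n-4$, so we recover the running times $O(n)$ and $O(n^2)$ of~\cite{Ito}.

\subsection{High-dimensional case}\label{subsec:high}

The next theorem applies in particular to $M=S^d$.
Its hypothesis gives $H^1(M;\Z/2\Z)=0$ by Poincar\'e duality, so $M$ is orientable and signatures are defined.

\begin{theorem}[{\cite[Theorem~3.8]{Ito}}]\label{thm:high}
Let $K$ triangulate a connected closed $d$-manifold $M$ with $H_{d-1}(M;\Z/2\Z)=0$, and suppose that its $1$-skeleton $G$ is $(d+1)$-colorable.
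A $(d+2)$-coloring $\alpha$ lies in the $(d+1)$-coloring component of $\R_{d+2}(G)$ if and only if $\sum_{f\in F_\sigma}\varepsilon_\alpha(f)=0$ for every $(d-2)$-simplex $\sigma$.
\end{theorem}

Only the argument with bad edges has to be replaced.
We use two textbook facts.
A map from a connected cell complex to a connected graph lifts to the universal cover of the graph if it is trivial on fundamental groups, and subgroups of free groups are free~\cite[Proposition~1.33 and Theorem~1A.4]{Hatcher}.

\begin{proof}
The only-if part follows from Lemmas~\ref{lem:descent} and~\ref{lem:local} as before.
For the if part, it suffices by Lemma~\ref{lem:descent} to find a height function.

Let $\Gamma$ be the complete graph on the colors, so that $\ell\colon T\to\Gamma$ is its universal cover.
Extend $m_\alpha$ to a continuous map $G^*\to\Gamma$ by sending each edge onto an edge or a vertex.
Any lift of this map to $T$ restricts to a height function on $F$.

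Form a $2$-complex $X$ from $G^*$ by attaching a disk along the cycle of faces around each $(d-2)$-simplex.
By Lemma~\ref{lem:local}, the image of each such cycle lifts to a loop in the tree $T$, and so is null-homotopic.
Hence the map extends to $X\to\Gamma$.

The cells of $X$ of dimensions $0,1,2$ correspond to the simplices of $K$ of dimensions $d,d-1,d-2$, with incidences reversed.
With coefficients in $\Z/2\Z$, the cellular cochain complex of $X$ is therefore the chain complex $C_d(K)\to C_{d-1}(K)\to C_{d-2}(K)$.
Thus
\[
\Hom(\pi_1(X),\Z/2\Z)\cong H^1(X;\Z/2\Z)\cong H_{d-1}(M;\Z/2\Z)=0.
\]
The image of $\pi_1(X)$ in the free group $\pi_1(\Gamma)$ is free, and a nontrivial free group maps onto $\Z/2\Z$.
So the image is trivial, and the map lifts to $T$.
\end{proof}

The order of the bound in Theorem~\ref{thm:diameter} is best possible in each dimension.
The following example adapts the known quadratic lower bound for $3$-colorings of paths~\cite{BJLPP}.

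\begin{example}\label{ex:tight}
Let $K$ be the join of a cycle of length $2s$, where $s\geq2$, with $d-1$ pairs of points.
It is a $(d+1)$-colorable triangulation of $S^d$ with $n=2s+2d-2$.
Color the pairs $3,\dots,d+1$, and give a cycle vertex the color $j\bmod 3$ if its distance along the cycle from a base vertex is $j$.
Take a path $x_1\cdots x_s$ in $T$ with $\ell(x_j)=(j+1)\bmod 3$.
Send a face to $x_j$ if its cycle edge joins the distances $j-1$ and $j$.
This is a height function, so the coloring lies in the $(d+1)$-coloring component.

In any sequence leading to a $(d+1)$-coloring, consider the first moment at which the cycle has only two colors.
Until then, only cycle vertices can be recolored.
Fix a simplex $\sigma$ consisting of one point from each pair, and follow the heights of the $2s$ faces in $F_\sigma$ by Lemma~\ref{lem:change}.
Initially each $x_j$ occurs twice, and each step moves two of the heights along one edge.
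At the chosen moment these faces all miss the same color, so they have a common height $z$.
The sequence therefore has at least $\sum_{j=1}^s\dist(x_j,z)\geq\lfloor s^2/4\rfloor$ steps.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

The proof separates the characterization of Ito et al.\ into two parts.
On every connected closed manifold, the $(k-1)$-coloring component consists of the colorings that have a height function (Lemma~\ref{lem:descent}), and its diameter is at most $n^2$ (Theorem~\ref{thm:diameter}).
The hypothesis on the manifold is needed only to build a height function from the balanced condition.

Colorings outside this component have no height function, so our argument does not compare two of them.
Ito et al.~\cite{Ito} ask when two such $4$-colorings are single-equivalent.
It would be interesting to know whether lifting the missing color to the universal cover of $G^*$ leads to an answer.

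\end{document}
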